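\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{alg}[prop]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp regularity of martensitic avalanches]{On the sharp regularity of mechanically compatible martensitic avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Della Porta, R\"uland, Taylor and Zillinger showed that their random nucleation algorithms almost surely produce solutions of the two-well problem in $W^{1+s,p}$ if $sp$ is small. We determine the optimal range of $sp$, including the endpoint, and compute its asymptotics for thin plates. The main ingredient is deterministic. For all affine boundary data in the interior of the quasiconvex hull, the geometrically non-linear two-well problem has a solution which lies in $W^{1+s,p}$ for every $sp<1$. No solution does so for $sp\geq 1$. In particular, the $BV$ hypothesis in the rigidity theorem of Dolzmann and M\"uller cannot be weakened to any $W^{s,1}$ with $s<1$.
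\end{abstract}

\maketitle

\section{Introduction}

When a shape-memory alloy is cooled, martensite invades the austenite in a sequence of bursts, each of which creates a thin plate with a fine internal structure. In the Ball--James theory the stress-free outcomes of this process solve a differential inclusion. For two compatible variants of equal volume in two dimensions its normal form is
\begin{equation}\label{eq:incl}
\nabla y\in K:=SO(2)E_\gamma\cup SO(2)E_{-\gamma}\ \text{ a.e. in }\Omega,\qquad y=Mx\ \text{ on }\partial\Omega ,
\end{equation}
where $E_\sigma:=I+\sigma e_1\otimes e_2$ and $\gamma>0$. Set
\[
g_1(F):=1-|Fe_1|^2,\qquad g_2(F):=1+\gamma^2-|Fe_2|^2,\qquad g:=\min\{g_1,g_2\}.
\]
Within $\{\det F=1\}$ the wells, their quasiconvex hull and its relative interior are
\[
K=\{g_1=g_2=0\},\qquad K^{qc}=\{g\geq0\},\qquad \inte K^{qc}=\{g>0\},
\]
see \cite{BJ92,DPR}. For $M\in\inte K^{qc}$, convex integration yields Lipschitz solutions of \eqref{eq:incl} \cite{MS99}. On the other hand, solutions with $\nabla y\in BV$ are locally simple laminates \cite{DM95}.

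Della Porta, R\"uland, Taylor and Zillinger \cite{DRTZ} combined \eqref{eq:incl} with the avalanche models of \cite{BCH15,CH18,TIVP17}. Their Models A and B fill the unit square with random plates of thickness parameter $\delta\in(0,1)$, which are horizontal with probability $q\in(0,1)$ and vertical otherwise. Each plate carries a solution of \eqref{eq:incl}, called a \emph{building block}. They prove that the limit lies almost surely in $W^{1+s,p}$ for $sp$ below some positive number \cite[Theorem 1]{DRTZ}. The number given by their proof is at most the unspecified exponent $\theta_0$ of the blocks from \cite{DPR}, and it is $O(\delta)$ as $\delta\to0$. Our purpose is to find the true threshold.

\subsection{The main results}

Throughout, $s\in(0,1)$ and $p\in[1,\infty)$. The models are recalled in Section \ref{sec:models}. There we also define a number $\theta_*=\theta_*(\delta,q)\in(0,1]$ through the spectral radius of an explicit operator. It is the same for both models and does not depend on $\gamma$ or $M$.

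\begin{thm}\label{thm:main}
Let $\Omega=(0,1)^2$, $M\in\inte K^{qc}$ and $\delta,q\in(0,1)$. Let $(y_k)$ be generated by Model A or Model B. Almost surely $y_k$ converges in $W^{1,1}$ to a solution $y$ of \eqref{eq:incl}, and the following holds.
\begin{itemize}
\item[(i)] There is a deterministic choice of building blocks such that, almost surely, $y_k\to y$ in $W^{1+s,p}(\Omega)$ for all $s,p$ with $sp<\theta_*$. If the algorithm terminates after finitely many steps, this holds for all $sp<1$.
\item[(ii)] For every choice of building blocks, almost surely on the event that the algorithm does not terminate, $y\notin W^{1+s,p}(\Omega)$ for all $s,p$ with $sp\geq\theta_*$. If $\theta_*<1$, this event has positive probability.
\end{itemize}
\end{thm}

Thus mechanical compatibility causes no loss of regularity beyond that of the random covering. The reason is the following result.

\begin{thm}\label{thm:block}
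Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and $M\in\inte K^{qc}$. There is a Lipschitz solution $u$ of \eqref{eq:incl} which is affine on each of countably many triangles $T_i$. These tile $\Omega$ up to a null set and satisfy
\begin{equation}\label{eq:sum}
\sum_i(\diam T_i)^{1+\beta}<\infty\qquad\text{for every }\beta>0 .
\end{equation}
In particular, $u\in W^{1+s,p}(\Omega)$ whenever $sp<1$. If $sp\geq1$, then \eqref{eq:incl} has no solution in $W^{1+s,p}(\Omega)$.
\end{thm}

Finally, we quantify the threshold.

\begin{thm}\label{thm:value}
For all $\delta$ and $q$ we have $\theta_*\geq\min\{1,\,2-4\sqrt{q(1-q)}\}$. In particular $\theta_*=1$ if $16q(1-q)\leq1$. If $16q(1-q)>1$, then as $\delta\to0$
\[
(2-\theta_*)^2=16q(1-q)-\frac{\pi^2}{(\log(1/\delta)+O(1))^2}.
\]
For $q=\frac12$ this gives $\theta_*\sim\pi^2/(4\log^2\delta)$. Moreover, $\theta_*=1$ if $q=\frac12$ and $\delta\geq\frac12$.
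\end{thm}

\subsection{Context}

Higher regularity of convex integration solutions in elasticity was first obtained in \cite{RZZ16,RZZ18}. For \eqref{eq:incl} the best earlier result that we know of is that of Della Porta and R\"uland \cite{DPR}, who reach $sp<\theta_0$ for some $\theta_0>0$. The question of the critical exponent is raised in \cite{RTZ19,DPR}. By \cite{RTZ19}, lower bounds for singularly perturbed energies give upper bounds for this exponent. In view of the $\eps^{2/3}$ scaling law of Chan and Conti \cite{CC15}, it was suggested in \cite{DPR} that interior boundary data should behave no better than data on $\partial K^{qc}$. Theorem \ref{thm:block} and Remark \ref{rmk:energy} show that they behave strictly better. Solutions whose regularity is limited only by the trace were known for the more flexible inclusion $\nabla u\in O(2)$ \cite{DMP08}. For recent scaling laws for second order laminates without frame indifference we refer to \cite{HMR26}.

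Fragmentations of rectangles by plates of zero thickness are studied by branching process methods in \cite{CH18,CR21}. We use the same point of view, together with the classical second moment method. The correction of order $\log^{-2}\delta$ is of the type familiar from fronts with a cut-off \cite{BD97}.

\subsection{The idea of the construction}

A second order laminate lies exactly in $K$ outside of cut-off layers, and these layers can be made extremely thin compared with their length. If the gradient in the layers belonged to $\inte K^{qc}$, one could repeat the construction there and would obtain a singular set of dimension one. However, cutting off pushes the gradient out of $K^{qc}$. The scheme of \cite{DPR} avoids this by approaching $K$ in infinitely many steps, at the price of refining almost everywhere.

We cut off first and repair the defect afterwards. The repair moves the \emph{graph} of the deformation by a piecewise affine symplectic map of $\R^4$. This preserves the determinant, fixes the bulk of the laminate and pushes all gradients in the layers into $\inte K^{qc}$. The resulting fronts resemble crossing twins \cite{Bh03}.

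\subsection{Outline of the remainder of the article}

Sections \ref{sec:not} and \ref{sec:models} contain the notation and the models. Theorem \ref{thm:block} is proved in Section \ref{sec:blocks}. Section \ref{sec:cover} analyses the random covering, which leads to Theorem \ref{thm:main} in Section \ref{sec:reg}. Theorem \ref{thm:value} is proved in Section \ref{sec:value}.

\section{Notation}\label{sec:not}

\begin{itemize}
\item We write $Jn=n^\perp=(-n_2,n_1)$ and $(a\otimes n)x=(n\cdot x)a$.
\item For $P\subset\R^2$ we set $P^r:=\{x:\dist(x,P)<r\}$ and $P^{-r}:=\{x:\dist(x,\R^2\setminus P)>r\}$.
\item A map $u:\R^2\to\R^2$ is \emph{admissible} if it is continuous and piecewise affine with locally finitely many pieces, and $\det\nabla u=1$. Statements on gradients hold almost everywhere.
\item The \emph{$\beta$-weight} of a family of triangles is $\sum(\diam T)^{1+\beta}$.
\item A map has \emph{complexity $N$ at scale $\rho$} if every triangle of diameter at most $\rho$ can be cut into at most $N$ triangles on which the map is affine.
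\end{itemize}
A triangle meets an affine preimage of a triangle in a convex polygon with at most six sides. Hence, up to constants, complexities multiply under sums and under compositions of uniformly Lipschitz maps, and they are preserved under inversion of uniformly bi-Lipschitz maps.

Suppose that a map has complexity $N$ at scale $\rho\leq1$. To \emph{cut at scale $\rho$} means to cut along a square grid of mesh $\rho/2$ and then into triangles on which the map is affine. A triangle or parallelogram of diameter at most one yields at most $CN\rho^{-2}$ triangles. Among these,
\begin{equation}\label{eq:line}
\text{the triangles within distance $C\rho$ of a given line have $\beta$-weight at most }C'N\rho^\beta .
\end{equation}

\section{The models}\label{sec:models}

We recall the algorithms of \cite[Section 3]{DRTZ}, writing $q$ for the probability called $p$ there.

\begin{alg}
A \emph{nucleation} in a rectangle $R$ of width $a$ and height $b$ selects a uniformly distributed point of $R$ and, independently, the horizontal direction with probability $q$ or the vertical one with probability $1-q$. In the horizontal case the \emph{plate} $B\subset R$ is all of $R$ if $\delta a\geq b$. Otherwise it is the rectangle of width $a$ and height $\delta a$ in $R$ whose centre is closest to the selected point. The vertical case is symmetric. On $B$ the map $Mx$ is replaced by a solution of \eqref{eq:incl} in $B$. The at most two components of $R\setminus\overline B$ are the \emph{children} of $R$.

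Start from $\Omega=(0,1)^2$ and $y_0=Mx$. In \emph{Model A}, $y_k$ arises from $y_{k-1}$ by independent nucleations in all untransformed rectangles. In \emph{Model B} it arises by a single nucleation, in an untransformed rectangle chosen with probability proportional to its area.
\end{alg}

The rectangles of Model A form a random tree $\mathcal T$. Model B can be realised by sampling $\mathcal T$ first and then revealing it in a random order. A rectangle $R$ which is present is chosen with probability at least $|R|$ in each step. So almost surely all of $\mathcal T$ is revealed, and both models insert the same plates. They terminate if and only if $\mathcal T$ is finite.

For a function $V(R)=V(a,b)$, the expected sum of $V$ over the children of $R$ is
\begin{equation}\label{eq:M}
\begin{split}
\M V(a,b)={}&q\,1_{\{b>\delta a\}}\Big(\frac2b\int_0^{b-\delta a}V(a,z)\,dz+\frac{\delta a}{b}V(a,b-\delta a)\Big)\\
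&+(1-q)\,1_{\{a>\delta b\}}\Big(\frac2a\int_0^{a-\delta b}V(z,b)\,dz+\frac{\delta b}{a}V(a-\delta b,b)\Big).
\end{split}
\end{equation}
The point masses correspond to an only child. Let $L\geq w$ be the side lengths of $R$. For $\theta\in[0,1]$ we set $m_\theta(R):=Lw^{1-\theta}$, and we define
\begin{equation}\label{eq:theta}
\varrho(\theta):=\inf_{n\geq1}\Big(\sup_R\frac{\M^nm_\theta(R)}{m_\theta(R)}\Big)^{1/n},\qquad
\theta_*:=\sup\{\theta\in[0,1):\varrho(\theta)<1\}.
\end{equation}

\section{The building blocks}\label{sec:blocks}

In Sections \ref{sec:geo}--\ref{sec:stage} the constants $c,C>0$ depend only on $\gamma$.

\subsection{Matrix space geometry}\label{sec:geo}

For $n\in\R^2$ we have
\begin{equation}\label{eq:shear}
g_i\big(F(I+t\,n^\perp\otimes n)\big)=g_i(F)+tD_i(F,n)-t^2n_i^2|Fn^\perp|^2,
\end{equation}
where $D_i(F,n):=-2n_i\,Fe_i\cdot Fn^\perp$. For a linear form $\ell(x,y)=a\cdot x+b\cdot y$ on $\R^2\times\R^2$ let $n_\ell(F):=a+F^Tb$, so that $\ell(x,Fx)=n_\ell(F)\cdot x$.

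\begin{defi}
The form $\ell$ is \emph{inward} on a subset of $K^{qc}$ if every $F$ in this set satisfies $n_\ell(F)\neq0$, and $D_i(F,n_\ell(F))>0$ for each $i$ with $g_i(F)=0$.
\end{defi}

Since $D_i$ is quadratic in $n$, the form $-\ell$ is inward whenever $\ell$ is.

\begin{lem}\label{lem:geo}
Let $\Gamma:=[E_{-\gamma},E_\gamma]$. There are $F_*\in\Gamma\setminus K$, $A\in K$, $\nu_*\in\R^2$ and forms $\ell^0,\ell^1,\ell^2$ with the following properties.
\begin{itemize}
\item[(a)] $\Sigma:=[F_*,A]$ is a rank-one segment with normal $\nu_*$. Its points $A_\eps:=(1-\eps)A+\eps F_*$ satisfy $c\eps(1-\eps)\leq g_i(A_\eps)\leq C\eps$ for $i=1,2$.
\item[(b)] $\ell^0,\ell^1,\ell^2$ are inward on $\Gamma$, and $n_{\ell^0}(F_*)=\nu_*$.
\item[(c)] $\ell^1,\ell^2$ are inward on $\Sigma$, and $|\det(n_{\ell^1}(A_\eps),n_{\ell^2}(A_\eps))|\geq c$ for $\eps\leq\frac12$.
\end{itemize}
\end{lem}

\begin{proof}
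Put $\lambda_*=\gamma^2/(4+\gamma^2)$, $\sigma_*=(2\lambda_*-1)\gamma$ and $\alpha=(1-\lambda_*)\gamma$. Define
\[
F_*=E_{\sigma_*},\qquad \nu_*=(1,\lambda_*\gamma),\qquad A=F_*\Big(I+\frac{2\alpha}{1+\alpha^2}\,\nu_*^\perp\otimes\nu_*\Big).
\]
Then $F_*\nu_*^\perp=(-\alpha,1)$, and therefore
\[
Ae_1=\frac{(1-\alpha^2,2\alpha)}{1+\alpha^2},\qquad Ae_2=\lambda_*\gamma Ae_1+(-\alpha,1).
\]
Hence $|Ae_1|=1$ and $Ae_1\cdot Ae_2=\lambda_*\gamma+\alpha=\gamma$. As $\det A=1$, we get $A\in SO(2)E_\gamma$. Both components of $\nu_*$ are non-zero, so (a) follows from
\[
g_i(A_\eps)=\eps g_i(F_*)+\eps(1-\eps)|(A-F_*)e_i|^2 .
\]

For $n=(1,k)$ we compute
\[
D_1(E_\sigma,n)=2(k-\sigma),\qquad D_2(E_\sigma,n)=2k(\sigma k-1-\sigma^2).
\]
Both are positive if $\sigma=\gamma$ and $k>\gamma+1/\gamma$, and also if $\sigma=-\gamma$ and $k=-\gamma/2$. Given $k_+>\gamma+1/\gamma$, let $k(\cdot)$ be the affine function with $k(\gamma)=k_+$ and $k(-\gamma)=-\gamma/2$. Since
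\[
n_\ell(E_\sigma)=(a_1+b_1,\ a_2+b_2+\sigma b_1),
\]
there are forms with $n_\ell(E_\sigma)=(1,k(\sigma))$ for all $\sigma$. Here $b_1$ is determined and $b_2$ is arbitrary. These forms are inward on $\Gamma$, because $k(\sigma)>\sigma$ on $[-\gamma,\gamma]$ and $g_2$ vanishes only at the ends of $\Gamma$. The choice $k_+=\gamma+2/\gamma$ gives $k(\sigma_*)=\lambda_*\gamma$ and defines $\ell^0$.

For $\ell^1$ and $\ell^2$ we take $k_+=\gamma+3/\gamma$. Then $n_\ell(F_*)$ is not parallel to $\nu_*$, and
\[
n_\ell(A_\eps)=n_\ell(F_*)+(1-\eps)\frac{2\alpha}{1+\alpha^2}(b_2-\alpha b_1)\,\nu_*\neq0 .
\]
By the choice of $b_2$ we can make $n_\ell(A)$ parallel to any vector which is not parallel to $\nu_*$. We use $(1,\gamma+2/\gamma)$ for $\ell^1$ and $(1,\gamma+3/\gamma)$ for $\ell^2$. Both forms are then inward at $A$ and at $F_*$, and hence on $\Sigma$ by (a). The last display also gives the bound for the determinant.
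\end{proof}

\subsection{Laminates}

We use the quadratic twelve-triangle element of Powell and Sabin \cite{PS77}. Split each triangle of a triangulation into twelve by joining the midpoints of its edges to each other and to the opposite vertices. On each triangle there is a unique $C^1$ piecewise quadratic function with given values and gradients at the vertices and given normal derivatives at the midpoints of the edges. These functions fit together to a $C^1$ function.

Consider a rectangular grid with side lengths in $[r/2,r]$, and halve its cells along diagonals. For $f\in C^{1,1}$ let $\tilde f$ be the interpolant just described. By uniqueness, $\tilde f=f$ on every cell on which $f$ is a quadratic polynomial. Subtracting a quadratic polynomial and scaling, we obtain on every cell $Q$
\begin{equation}\label{eq:PS}
r^{-1}\|\nabla(\tilde f-f)\|_{L^\infty(Q)}+\|\nabla^2(\tilde f-f)\|_{L^\infty(Q)}\leq C\osc_Q\nabla^2f .
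\end{equation}

Let $F^\pm\in K^{qc}$ be rank-one connected with unit normal $\nu$, and let $M=\lambda F^++(1-\lambda)F^-$. We fix parameters
\[
\rho>0,\quad 0<\eta\leq\min\{\lambda,1-\lambda,c\},\quad h=\eta^3\rho,\quad 0\leq\tau\leq\eta h/4,\quad 0\leq\mu\leq\tfrac14 .
\]
Let $G$ be $h$-periodic, with $G=F^+$ on $(0,\lambda h)$ and $G=F^-$ on $(\lambda h,h)$. Define the laminate $v$ by
\[
\nabla v(x)=(1-2\mu)G(\nu\cdot x)+\mu G(\nu\cdot x+\tau)+\mu G(\nu\cdot x-\tau),
\]
where $v-Mx$ has mean zero. Then $|v-Mx|\leq\eta\rho$. For $\tau=0$ this is a simple laminate. For $\tau>0$ every strip with gradient $F^\pm$ is flanked by two \emph{margins} of width $\tau$ with gradient $F^\pm+\mu(F^\mp-F^\pm)$.

Cut-offs which preserve the determinant go back to \cite{MS99,CT05}. We need the following quantitative version.

\begin{lem}\label{lem:lam}
For every bounded open convex set $P$ there is an admissible map $w$ with $w=Mx$ outside $P$, $w=v$ on $P^{-\eta\rho}$, and
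\[
|w-Mx|\leq\eta\rho,\qquad \dist(\nabla w,[F^-,F^+])\leq\eta .
\]
It has complexity $\eta^{-C}$ at scale $\rho$, independently of $\tau$.
\end{lem}

\begin{proof}
After multiplying by $M^{-1}$ and rotating the coordinates, we have $M=I$, $\nu=e_1$ and $F^\pm=I+s^\pm e_2\otimes e_1$. Let $\psi_0$ be the $h$-periodic function of mean zero with $G=I+\psi_0''\,e_2\otimes e_1$. Then $|\psi_0|+h|\psi_0'|\leq Ch^2$. Choose $0\leq\chi\leq1$ with $\chi=1$ on $P^{-\eta\rho/2}$, $\chi=0$ outside $P^{-\eta\rho/4}$ and $|\nabla^j\chi|\leq C(\eta\rho)^{-j}$ for $j=1,2$. The function $f(z)=\chi(z)\psi_0(z_1)$ satisfies
\[
\nabla^2f=\chi\psi_0''\,e_1\otimes e_1+O(\eta^2).
\]
Interpolate $f$ on a grid with $r=\eta h$ which contains the jump lines of $\psi_0''$. On each cell $\osc\nabla^2f\leq C\eta^2$. By \eqref{eq:PS}, the function
\[
\psi:=(1-2\mu)\tilde f+\mu\tilde f(\cdot+\tau e_1)+\mu\tilde f(\cdot-\tau e_1)
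\]
satisfies $|\nabla\psi|\leq Ch$ and $\nabla^2\psi=s(z)\,e_1\otimes e_1+O(\eta^2)$, with $s(z)$ between $s^-$ and $s^+$. We use $\psi$ as a generating function and set
\[
X(z)=(z_1+\partial_2\psi,\ z_2),\qquad Y(z)=(z_1,\ z_2+\partial_1\psi).
\]
Then $\nabla X=I+O(\eta^2)$, $\nabla Y=I+s(z)e_2\otimes e_1+O(\eta^2)$ and $\det\nabla X=\det\nabla Y$. So $X$ is a bi-Lipschitz map of $\R^2$, and $w:=Y\circ X^{-1}$ is admissible and obeys both estimates. Outside $P$ we have $\psi=0$. On $P^{-\eta\rho}$ we have $X=\mathrm{id}$ and $Y=v$. Finally, $\nabla\psi$ is the sum of three maps of complexity $C\eta^{-8}$ at scale $\rho$.
\end{proof}

\subsection{Repairing the cut-off}

We keep the above notation. Now either $[F^-,F^+]=\Gamma$ and $\ell_j\in\{\pm\ell^0,\pm\ell^1,\pm\ell^2\}$, or $[F^-,F^+]=\Sigma$ and $\ell_j\in\{\pm\ell^1,\pm\ell^2\}$. The index $j$ takes at most six values. We consider a bounded non-empty polygon $P$ and its \emph{core} $P'$,
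\[
P=\{x:\ell_j(x,Mx)<\xi_j\text{ for all }j\},\qquad P'=\{x:\ell_j(x,v(x))\leq \xi_j-\rho\text{ for all }j\}.
\]
Since $|v-Mx|\leq\eta\rho$ and $c\leq|n_{\ell_j}(M)|\leq C$, for small $\eta$ we have
\begin{equation}\label{eq:core}
P^{-C\rho}\subset P'\subset P^{-2\eta\rho}.
\end{equation}

\begin{lem}\label{lem:repair}
There are $\mu_0,c_1>0$, depending only on $\gamma$, such that the following holds for $0<d\leq\mu_0$ and $\eta\leq c_1d$. Let $u$ be admissible and of complexity $N$ at scale $\rho$, with
\[
u=Mx\ \text{ on }P,\qquad g(\nabla u)\geq d\ \text{ and }\ |\nabla u-M|\leq\mu_0\ \text{ on }P^\rho\setminus P .
\]
Let $w$ equal the map from Lemma \ref{lem:lam} on $P$, and $u$ elsewhere. Then there are an admissible map $\tilde u$ of complexity $N\eta^{-C}$ at scale $\rho$ and a homeomorphism $X$ of $\R^2$ with $\operatorname{Lip}(X-\mathrm{id})\leq\frac12$ such that
\begin{itemize}
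\item[(a)] $X=\mathrm{id}$ and $\tilde u=v$ on $P'$, while $X=\mathrm{id}$ and $\tilde u=u$ outside $P^\rho$;
\item[(b)] $|(\nabla\tilde u)\circ X-\nabla w|\leq d$;
\item[(c)] $g(\nabla\tilde u)\geq c_1d$ on $P^\rho\setminus P'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $t=c_2d$, where $c_2$ is small. The constant $c_1$ is chosen after $c_2$.

\emph{Step 1: One map of $\R^4$ for each side.} Fix $j$, and write $\ell_j=a\cdot x+b\cdot y$ and $n=n_{\ell_j}(M)$. Define $a',b'$ by
\[
M^Tb'=\frac{a\cdot n}{|n|^2}\,n^\perp,\qquad a'=n^\perp-M^Tb' .
\]
Let $\mathsf P$ be the matrix with rows $a,a'$ and $\mathsf Q$ the one with rows $b,b'$. As $\det M=1$,
\[
\det\mathsf P-\det\mathsf Q=\det(a,n^\perp)-\det(n,M^Tb')=0 .
\]
Put $Z_j(x,y)=\mathsf Px+\mathsf Qy$. Its first component is $\ell_j$, and $S_jx:=Z_j(x,Mx)=(n\cdot x,n^\perp\cdot x)$ is a similarity.

Let $\chi$ be a cut-off function at scale $\rho$ with $\chi=1$ on $P^{\rho/3}$ and $\chi=0$ outside $P^{2\rho/3}$. Set
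\[
f_j(z)=\tfrac12(z_1-\xi_j+\rho)_+^2\ \chi(S_j^{-1}z).
\]
On the support of $f_j$ we have $|z_1-\xi_j|\leq C\rho$. Hence $|\nabla f_j|\leq C\rho$ and $|\nabla^2f_j|\leq C$. Let $\phi_j$ be the interpolant of $f_j$ on a square grid of mesh $c\rho$ which contains the line $z_1=\xi_j-\rho$. By \eqref{eq:PS} it obeys the same bounds, and
\begin{equation}\label{eq:phi}
\phi_j=\tfrac12(z_1-\xi_j+\rho)_+^2\ \text{ on }S_j(P^{\rho/4}),\qquad \phi_j=0\ \text{ outside }S_j(P^{3\rho/4}).
\end{equation}
We define
\[
\Phi_j(x,y):=\big(x-tJ\mathsf P^T\nabla\phi_j(Z_j(x,y)),\ y+tJ\mathsf Q^T\nabla\phi_j(Z_j(x,y))\big).
\]
Then $|\Phi_j-\mathrm{id}|\leq Ct\rho$ and $\operatorname{Lip}(\Phi_j-\mathrm{id})\leq Ct$.

\emph{Step 2: The action on slopes.} Consider a piece of an affine graph with slope $F$, where $|F|\leq C$ and $\det F=1$. Suppose that $Z_j$ maps it into a closed triangle on which $\phi_j$ is quadratic with Hessian $H$. Let $W=\mathsf P+\mathsf QF$. Since $FJF^T=J$, its image under $\Phi_j$ is a graph with slope
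\[
F'=F\big(I+tJ(\mathsf QF)^THW\big)\big(I-tJ\mathsf P^THW\big)^{-1}.
\]
The two brackets have the same determinant. Indeed, $\det(I+B)=1+\tr B+\det B$. The traces differ by $t\tr(JW^THW)$, which vanishes because $W^THW$ is symmetric. The quadratic terms agree because $\det\mathsf P=\det\mathsf Q$. Thus
\[
\det F'=1,\qquad F'=F(I+tJW^THW)+O(t^2).
\]
In particular,
\begin{equation}\label{eq:slope}
F'=F\big(I+t\,n_{\ell_j}(F)^\perp\otimes n_{\ell_j}(F)\big)+O(t^2)\qquad\text{if }H=e_1\otimes e_1 .
\end{equation}

\emph{Step 3: Definition of $\tilde u$.} On $P^\rho$ set $(X_0,Y_0)=(\mathrm{id},w)$ and $(X_j,Y_j)=\Phi_j(X_{j-1},Y_{j-1})$. Let $(X,Y)$ be the last of these pairs. On $P^\rho$ we have $|w-Mx|\leq(\mu_0+\eta)\rho$. So for small $\mu_0$
\begin{equation}\label{eq:near}
|S_j^{-1}Z_j(X_{j-1}(x),Y_{j-1}(x))-x|\leq C(\mu_0+\eta+t)\rho\leq\rho/8 .
\end{equation}
By \eqref{eq:phi}, no point near $\partial P^\rho$ is moved, and we extend $(X,Y)$ by $(\mathrm{id},u)$. By \eqref{eq:core} we have $w=v$ on $P'$, so \eqref{eq:phi} shows that no point over $P'$ is moved either.

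As $\operatorname{Lip}(X-\mathrm{id})\leq Ct$, we may set $\tilde u:=Y\circ X^{-1}$. By Step 2 this map is admissible and $|(\nabla\tilde u)\circ X-\nabla w|\leq Ct$. This gives (a) and (b). The grid of $\phi_j$ has mesh $c\rho$, so each $\Phi_j$ increases the complexity at scale $\rho$ by at most a constant factor.

\emph{Step 4: Proof of (c).} By (a), $X$ maps $P^\rho\setminus P'$ onto itself. For $x$ in this set let $F=\nabla w(x)$ and $\tilde F=\nabla\tilde u(X(x))$. If $x\notin P$, then $g(\tilde F)\geq d-Ct\geq d/2$.

Let $x\in P\setminus P'$. By \eqref{eq:phi} and \eqref{eq:near}, each Hessian which is met is $0$ or $e_1\otimes e_1$. The set $\mathcal J$ of indices with Hessian $e_1\otimes e_1$ is not empty. Indeed, it contains the first $j$ with $\ell_j(x,w(x))>\xi_j-\rho$, since the earlier maps fix $(x,w(x))$. Such a $j$ exists: otherwise $x\in P^{-2\eta\rho}$ as in \eqref{eq:core}, so that $w(x)=v(x)$ and $x\in P'$. By \eqref{eq:shear} and \eqref{eq:slope},
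\[
g_i(\tilde F)=g_i(F)+t\sum_{j\in\mathcal J}D_i(F,n_{\ell_j}(F))+O(t^2).
\]
Here $F$ is $\eta$-close to $[F^-,F^+]$, so $g_i(F)\geq-C\eta$. By inwardness and compactness there is $c_3=c_3(\gamma)>0$ such that, for small $\eta$, either $g_i(F)\geq c_3$ or $D_i(F,n_{\ell_j}(F))\geq c_3$ for all $j$. Therefore
\[
g_i(\tilde F)\geq\min\{c_3-Ct,\ c_3t-C\eta-Ct^2\}\geq c_1d,
\]
provided that first $c_2$ and then $c_1$ are small enough.
\end{proof}

\subsection{One stage of the iteration}\label{sec:stage}

\begin{prop}\label{prop:stage}
There is $c_0=c_0(\gamma)\in(0,1)$, and for each $\beta\in(0,1)$ there is $\Xi(\beta)<\infty$, with the following property. Let $0<d\leq c_0$, let $M\in K^{qc}$ with $g(M)\geq d$, and let $T$ be a triangle of diameter one. Then there are an admissible map $u$ with $u=Mx$ outside $T$ and a subdivision of $T$ into at most $d^{-\Xi(\beta)}$ triangles on which $u$ is affine. On each of them either $\nabla u\in K$ or $g(\nabla u)\geq c_0d$, and those of the second kind have $\beta$-weight at most $d$.
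\end{prop}

\begin{proof}
We use $\eta=d^2$ throughout. For small $c_0$ this meets all conditions of the form $\eta\leq cd$. Fix $\eps=cd$ such that $g_i(A_\eps)\leq d/2$ for $i=1,2$. By Lemma \ref{lem:geo}, $g(A_\eps)$ is comparable to $d$.

The construction has five steps, in each of which some triangles with $g(\nabla u)\geq cd$ are set aside as \emph{waste}. Let $N_0=1$. We shall see that for a large constant $C_*$, Step $i$ at scale $\rho_i$
\begin{equation}\label{eq:book}
\begin{split}
&\text{leaves at most }N_i:=\big(N_{i-1}/(d\rho_i)\big)^{C_*}\text{ triangles in total, and}\\
&\text{adds at most }(N_{i-1}/d)^{C_*}\rho_i^\beta\text{ to the $\beta$-weight of the waste.}
\end{split}
\end{equation}
We define $\rho_1,\dots,\rho_5$ in advance, by requiring the second quantity to equal $d/5$. Then the final waste has weight at most $d$, and $N_5\leq d^{-\Xi(\beta)}$. Also $\rho_{i+1}\leq d^9\rho_i$ if $C_*$ is large.

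\emph{Steps 1 and 2: Reduction to $A_\eps$.} Along $t\mapsto M(I+te_2^\perp\otimes e_2)$ the function $g_1$ is constant and $g_2$ is a uniformly concave quadratic, by \eqref{eq:shear}. So $g_2=g_2(A_\eps)$ at two parameters of opposite signs with modulus in $[cd,C]$. They define matrices $F^\pm$, with volume fractions at least $cd$, such that $g\geq cd$ on $[F^-,F^+]$. Apply Lemma \ref{lem:lam} in $T$ with $\tau=0$ and $\rho=\rho_1$, and cut at scale $\rho_1$. The triangles whose gradient is not $F^\pm$ are waste. They lie within $C\rho_1$ of $\partial T$, so \eqref{eq:line} gives \eqref{eq:book}.

In each remaining triangle we repeat this at scale $\rho_2$ with the indices $1$ and $2$ exchanged. Outside the waste we then have gradients $F$ with $g_i(F)=g_i(A_\eps)$ for $i=1,2$. Since $\det F=1$, this means
\[
F\in SO(2)A_\eps\cup SO(2)\mathsf RA_\eps\mathsf R,\qquad \mathsf R=\operatorname{diag}(1,-1).
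\]
The problem is invariant under rigid motions of the image and under $u\mapsto\mathsf Ru(\mathsf R\,\cdot)$. So in each of these triangles we may assume that $u=A_\eps x$.

\emph{Step 3: Parallelograms.} Cut each such triangle along a grid of parallelograms with normals $n_{\ell^1}(A_\eps)$ and $n_{\ell^2}(A_\eps)$, diameter $\rho_3$ and area at least $c\rho_3^2$. The incomplete parallelograms are triangulated and become waste. Again \eqref{eq:book} holds.

\emph{Step 4: Laminating $A$ and $F_*$.} In each complete parallelogram $\Pi$ apply Lemma \ref{lem:repair} to the map $A_\eps x$, with the segment $\Sigma$, with $cd$ in place of $d$, and with
\[
P=\Pi^{-\rho_4},\qquad \rho=\rho_4,\qquad \tau=3\rho_5 .
\]
We take for $\mu>0$ a small constant with $\mu|A-F_*|\leq\mu_0/2$. The new gradient equals $A$ or $F_*$ on the intersections of $P'$ with the corresponding strips of $v$. Everywhere else in $\Pi$, including the margins, it satisfies $g\geq cd$.

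Cut $\Pi$ at scale $\rho_4$. The bound for the number of triangles does not depend on $\tau$. The triangles with $g>0$ which are not contained in $P'$ are waste. They lie within $C\rho_4$ of $\partial\Pi$ by \eqref{eq:core}, so \eqref{eq:book} holds. All other triangles with $g>0$ lie in margins.

\emph{Step 5: Twinning $F_*$.} Let $u$ be the present map, and let $v,w,X,P'$ be as in Step 4. A \emph{cell} is a non-empty set $\Delta=\inte(S\cap P')$, where $S$ is a maximal strip with $\nabla v=F_*$. On $S$ the map $v$ equals $F_*x$ up to a constant, and $S$ has normal $\nu_*=n_{\ell^0}(F_*)$. Hence $\Delta$ is a polygon as in Lemma \ref{lem:repair} for the segment $\Gamma$ and the matrix $F_*$.

We check the hypotheses of that lemma on $\Delta^{\rho_5}\setminus\overline\Delta$. Since $X$ fixes $\overline\Delta$ and $X^{-1}$ is $2$-Lipschitz, each point of this set is $X(x)$ with $x\in\Delta^{2\rho_5}\setminus\overline\Delta$. Such an $x$ lies in $P^{-\eta\rho_4}$, where $w=v$, and it lies in $S$ or in one of its two margins. So Lemma \ref{lem:repair}(b) gives $|\nabla u(X(x))-F_*|\leq\mu_0$. If $x\in P'$, then $X(x)=x$ lies in a margin. Otherwise $X(x)\in P^{\rho_4}\setminus P'$. In both cases $g(\nabla u(X(x)))\geq cd$.

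Different cells are at least $4\tau$ apart. We may therefore apply Lemma \ref{lem:repair} to all cells simultaneously, at scale $\rho_5$ and now without margins. Afterwards the gradient lies in $K$ on the cores of the cells, and everywhere in $T$ it lies in $K$ or satisfies $g\geq cd$.

It remains to count. Let $U$ be a triangle from Step 4 and consider $U^{-C\rho_5}$ for a large $C$.
\begin{itemize}
\item If $U$ lies in a margin, this set is empty.
\item If $U$ is waste or has gradient $A$, the map has not been changed on it.
\item If $U$ has gradient $F_*$, it lies in the core of a cell, by \eqref{eq:core}.
\end{itemize}
We replace each waste triangle $U$ of Step 4 by the smaller triangle $U^{-C\rho_5}$, and cut the rest of $\Pi$ at scale $\rho_5$. The new triangles with gradient outside $K$ are waste. They lie within $C\rho_5$ of the at most $3N_4$ edges of Step 4. The map has complexity $CN_4\eta^{-C}$ at scale $\rho_5$, so \eqref{eq:line} gives \eqref{eq:book}.
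\end{proof}

\subsection{Proof of Theorem \ref{thm:block}}

\begin{lem}\label{lem:sob}
Let $T_i$ be non-overlapping triangles in a bounded set. Let $f$ be bounded, constant on each $T_i$ and zero almost everywhere else. If $\theta=sp<1$, then
\[
\|f\|_{W^{s,p}(\R^2)}^p\leq C\|f\|_{L^\infty}^p\sum_i(\diam T_i)^{2-\theta},
\]
where $C$ depends only on $s$, $p$ and the bounded set.
\end{lem}

\begin{proof}
The bound for the $L^p$ norm is clear. For the seminorm it suffices to note that
\[
\int_{T_i}\int_{\R^2\setminus T_i}\frac{dx'\,dx}{|x-x'|^{2+\theta}}\leq C\int_{T_i}\dist(x,\partial T_i)^{-\theta}dx\leq C(\diam T_i)^{2-\theta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
A Whitney decomposition of $\Omega$ has $O(2^k)$ squares of side $2^{-k}$. By scaling it thus suffices to construct $u$ on the unit square.

Let $d_k=c_0^k\min\{c_0,g(M)\}$, and choose $\beta_k\to0$ so slowly that $\Xi(\beta_k)=o(k)$. Start with $u_0=Mx$ and the two triangular halves of the square as waste. Given $u_k$ with $g(\nabla u_k)\geq d_k$ on the waste, obtain $u_{k+1}$ by applying the rescaled Proposition \ref{prop:stage}, with parameters $d_k$ and $\beta_k$, in every waste triangle.

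Fix $\beta\in(0,1)$ and let $W_k$ be the $\beta$-weight of the waste of $u_k$. As soon as $\beta_k\leq\beta$ we have $W_{k+1}\leq d_kW_k$. Hence $W_k\leq Cc_0^{k(k-1)/2}$ with $C$ independent of $k$. The triangles with gradient in $K$ which are created in this stage have $\beta$-weight at most
\[
d_k^{-\Xi(\beta_k)}W_k\leq Ce^{o(k^2)}c_0^{k(k-1)/2}.
\]
This is summable, which gives \eqref{eq:sum}. The area of the waste tends to zero and the maps $u_k$ are uniformly Lipschitz. So they converge to a solution $u$ of \eqref{eq:incl}. Lemma \ref{lem:sob}, applied to $\nabla u-M$, gives its regularity.

Finally, let $u\in W^{1+s,p}(\Omega)$ solve \eqref{eq:incl} with $sp\geq1$. The function $\partial_1u\cdot\partial_2u$ lies in $W^{s,p}$ and takes only the values $\pm\gamma$. Integer-valued $W^{s,p}$ functions on a connected open set are constant if $sp\geq1$ \cite{Br02}. So $\nabla u$ lies in a single well, and $u$ is affine by Liouville's theorem. This contradicts $M\notin K$.
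\end{proof}

\begin{rmk}\label{rmk:energy}
Theorem \ref{thm:block} also determines the scaling exponent of the two-well energy with surface term (cf.\ \cite{L06,RTZ19}) for interior data. For $\Omega=(0,1)^2$, $M\in\inte K^{qc}$, $\beta\in(0,1)$ and small $\eps$,
\[
c\,\eps\leq\inf_{u=Mx\text{ on }\partial\Omega}\int_\Omega\dist^2(\nabla u,K)+\eps|\nabla^2u|\,dx\leq C_\beta\,\eps^{1-\beta}.
\]
The lower bound follows from Poincar\'e's inequality, as $\nabla u$ has mean $M\notin K$. For the upper bound, rescale the solution to $(\eps,1-\eps)^2$, extend it by $Mx$ and mollify at scale $\eps$. The integrand is then bounded. It vanishes outside a set of measure at most
$C\eps+C\sum_i\min\{\eps\diam T_i,(\diam T_i)^2\}\leq C_\beta\eps^{1-\beta}$.
\end{rmk}

\section{The random covering}\label{sec:cover}

In this section $\theta\in[0,1)$ and $q_0:=\min\{q,1-q\}$. Constants may depend on $\delta$, $q$ and $\theta$. We write $\PP_R$ and $\E_R$ if the tree starts from $R$, and we set $S_\theta:=\sum_{R'\in\mathcal T}m_\theta(R')$. Note that $m_\theta$ is monotone under inclusion. A plate is \emph{lengthwise} if it is parallel to the long side of its rectangle, and \emph{crosswise} otherwise. For a square we declare one of the sides to be the long one. A lengthwise plate occurs with probability at least $q_0$ and satisfies $m_\theta(B)\geq\delta m_\theta(R)$. In particular, the area $m_0$ obeys
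\begin{equation}\label{eq:area}
\M m_0\leq(1-q_0\delta)m_0 .
\end{equation}

The quotient in \eqref{eq:theta} is the expectation of a sum of at most $2^n$ terms $(L'/L)(w'/w)^{1-\theta}$ with $L'\leq L$ and $w'\leq w$. It is non-decreasing in $\theta$, and it is continuous in $\theta$ uniformly in $R$. Thus $\varrho$ is non-decreasing and upper semicontinuous. By \eqref{eq:area} we get $\theta_*>0$, and
\[
\varrho(\theta)<1\iff\theta<\theta_* .
\]

\begin{lem}\label{lem:aux}
\begin{itemize}
\item[(a)] $\E_R\sum_{R'\in\mathcal T}m_\theta(R')^2\leq Cm_\theta(R)^2$.
\item[(b)] Call a child \emph{regular} if it has a sibling and its aspect ratio is at most $K_0$. There are $K_0\geq4/\delta$ and $\kappa<1$ such that, for every $R$, the expected sum of $m_\theta$ over the irregular children of $R$ is at most $\kappa m_\theta(R)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) If $\delta L\geq w$, a lengthwise plate leaves no children, and a crosswise plate leaves children with $\sum L'^2\leq L^2+2w^2$. If $\delta L<w$, then $\sum L'^2\leq2L^2\leq2|R|/\delta$. Hence
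\[
\M(L^2)\leq(1-q_0)L^2+2m_0/\delta .
\]
With \eqref{eq:area} this gives $\sum_n\M^n(L^2)\leq CL^2$. Now use $m_\theta(R')\leq L'w^{1-\theta}$.

(b) Normalise $w=1$, and measure $m_\theta$ relative to $m_\theta(R)$. A lengthwise plate leaves children only if $\delta L<1$. In this case there is an only child with probability $\delta L$, which contributes at most
\[
\kappa_0:=\max_{0\leq z\leq1}z(1-z)^{1-\theta}<1 .
\]
For a crosswise plate, an only child contributes at most $1$. If there are two children, those of size $z\times1$ with $z\geq1$ together contribute at most $1$. All remaining irregular children have a sibling, and they have size $L\times z$ with $z<L/K_0$ in the lengthwise case, or $z\times 1$ with $z<1/K_0$ in the crosswise case. By \eqref{eq:M} their expected number is at most $2/(\delta K_0)$. So we can take $\kappa=1-q_0(1-\kappa_0)+2/(\delta K_0)$ with $K_0$ large.
\end{proof}

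\begin{prop}\label{prop:dich}
Let the tree start from the unit square. If $\theta<\theta_*$, then $\E S_\theta<\infty$. If $\theta_*\leq\theta<1$, then $\PP(S_\theta=\infty)>0$, and almost surely on the event that $\mathcal T$ is infinite the plates satisfy $\sum_Bm_\theta(B)=\infty$.
\end{prop}

\begin{proof}
The first claim follows from $\E_RS_\theta=\sum_n\M^nm_\theta(R)$ and $\varrho(\theta)<1$. Assume now that $\varrho(\theta)\geq1$. Write $m=m_\theta$, and let $S^n$ be the part of $S_\theta$ coming from the generations $0,\dots,n$. The quotient $f_n(x):=\E_RS^n/m(R)$ depends only on the \emph{shape} $x=b/a$ of $R$. Put $\bar f_n=\sup f_n$ and $\mathcal I=[1/K_0,K_0]$. We have $1\leq\bar f_n\leq\bar f_{n+1}\leq3\bar f_n$.

Moreover $\bar f_n\to\infty$. Otherwise $V=\sum_n\M^nm$ would satisfy $m\leq V\leq Cm$ and $\M V=V-m\leq(1-1/C)V$, which gives $\varrho(\theta)<1$.

\emph{Step 1: $f_{n+2}\geq c\bar f_n$ on $\mathcal I$.} By \eqref{eq:M}, the shapes of the regular children of any rectangle have intensity at most $2K_0^3\,dx$ on $\mathcal I$. Lemma \ref{lem:aux}(b) therefore yields $f_n\leq1+\kappa\bar f_n+C\int_{\mathcal I}f_n$. As $f_n\geq1$, we obtain
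\[
\bar f_n\leq C\int_{\mathcal I}f_n .
\]
Now let $R$ have shape in $\mathcal I$. By symmetry assume $1=a\leq b\leq K_0$, and put $2z_0=\min\{1-\delta,1/(K_0+1)\}$. With probability at least $qz_0/K_0$ there is a child $1\times z$ with $z\in[z_0,2z_0]$. A vertical plate in this child produces a grandchild $z'\times z$, where $z'$ has density at least one on $(0,1-\delta z)\supset(0,K_0z)$. If its shape is in $\mathcal I$, then $m\geq c\,m(R)$ for this grandchild. Hence $f_{n+2}(b/a)\geq c\int_{\mathcal I}f_n\geq c\bar f_n$.

\emph{Step 2: $\PP_R(S_\theta=\infty)\geq c$ for shapes in $\mathcal I$.} For $R'\in\mathcal T$ let $S_1(R')$ and $S_2(R')$ be the contributions to $S^n$ of the subtrees of its children, with the value zero for a missing child. Summing over the generations up to $n$, we have
\[
(S^n)^2=\sum_{R'}\Big(m(R')^2+2m(R')\big(S_1(R')+S_2(R')\big)+2S_1(R')S_2(R')\Big).
\]
Given the children, $S_1(R')$ and $S_2(R')$ are independent and have means at most $\bar f_nm(R')$. By Lemma \ref{lem:aux}(a), $\E_R(S^n)^2\leq C\bar f_n^2m(R)^2$. Step 1 and the Paley--Zygmund inequality give
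\[
\PP_R\big(S^{n+2}\geq c\bar f_nm(R)\big)\geq c .
\]
Now let $n\to\infty$.

\emph{Step 3: Almost surely, an infinite tree has infinitely many rectangles with shape in $\mathcal I$.} We use L\'evy's extension of the Borel--Cantelli lemma: a series of bounded, non-negative, adapted random variables almost surely converges if and only if the series of their one-step conditional expectations does.

Consider a rectangle of size $L\times1$, up to scaling, with $L>K_0$. All its children have size $z\times1$ with $z\leq L-\delta$. Given a crosswise plate, a child with $z<1/K_0$ occurs with probability at most $2/(K_0L)$. A child with $z\in[1,2]$ occurs with probability at least $1/L$, which is larger. So if only finitely many rectangles have shape in $\mathcal I$, then almost surely only finitely many children of the first type occur. Along an infinite line of descent the aspect ratio would then eventually drop by at least $\delta$ in every generation, which is impossible.

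\emph{Step 4: Conclusion.} Let $\mathcal F_n$ be generated by the rectangles up to generation $n$. By Steps 2 and 3, on the event that $\mathcal T$ is infinite we have $\PP(S_\theta=\infty\mid\mathcal F_n)\geq c$ for infinitely many $n$. By L\'evy's zero-one law, $S_\theta=\infty$ almost surely on this event. The plate $B$ of a rectangle $R$ satisfies $\E(m(B)\mid R)\geq q_0\delta m(R)$. A second application of the extended Borel--Cantelli lemma gives $\sum_Bm(B)=\infty$.
\end{proof}

\section{Almost sure convergence and sharp regularity}\label{sec:reg}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:area} the plates almost surely cover $\Omega$ up to a null set. The maps $y_k$ are uniformly Lipschitz, and at almost every point $\nabla y_k$ is eventually constant and in $K$. So $y_k$ converges in $W^{1,1}$ to a solution $y$ of \eqref{eq:incl}.

(i) Tile each plate $B$, with sides $L\geq w$, by repeatedly cutting off a largest square. The sides $r_i$ of the squares satisfy $r_i\leq w$ and $\sum r_i\leq L+w$. Hence $\sum r_i^{2-\theta}\leq2m_\theta(B)$. Insert in each square a rescaled copy of one fixed solution from Theorem \ref{thm:block} on the unit square. For $\theta=sp<1$, Lemma \ref{lem:sob} and \eqref{eq:sum} with $\beta=1-\theta$ give
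\[
\|\nabla y-\nabla y_k\|_{W^{s,p}(\Omega)}^p\leq C\sum_{B\text{ inserted after step }k}m_\theta(B).
\]
The right hand side is finite and tends to zero whenever $S_\theta<\infty$. This is trivially the case if $\mathcal T$ is finite. By Proposition \ref{prop:dich} and monotonicity in $\theta$, it is almost surely the case for all $\theta<\theta_*$ simultaneously.

(ii) By Theorem \ref{thm:block} we may assume that $\theta_*\leq\theta=sp<1$. Cut a plate $B$ into $\lfloor L/w\rfloor$ congruent rectangles $Q$ whose sides are $w$ and a length in $[w,2w]$. Let $e_i$ be the direction of the short side of $B$. Since $y=Mx$ on $\partial B$, the mean of $\partial_iy$ over $Q$ is $Me_i$. On the other hand $|\partial_iy|=|E_\gamma e_i|>|Me_i|$ almost everywhere. By Jensen's inequality,
\[
\int_Q\int_Q\frac{|\nabla y(x)-\nabla y(x')|^p}{|x-x'|^{2+\theta}}\,dx'\,dx\geq\frac{|Q|^2}{(3w)^{2+\theta}}\big(|E_\gamma e_i|-|Me_i|\big)^p\geq cw^{2-\theta}.
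\]
Summing over all $Q$ and $B$, we find
\[
\|\nabla y\|^p_{W^{s,p}(\Omega)}\geq c\sum_Bm_\theta(B)\geq c\sum_Bm_{\theta_*}(B).
\]
Proposition \ref{prop:dich} with $\theta=\theta_*$ completes the proof.
\end{proof}

\section{On the value of the threshold}\label{sec:value}

\begin{proof}[Proof of Theorem \ref{thm:value}]
Let $\theta\in(0,1)$. We use the notation
\[
D=2-\theta,\quad \Lambda=\log\frac1\delta,\quad q_+=q,\quad q_-=1-q,\quad k_\pm=\frac D2+2q_\pm\in\Big[\frac12,3\Big].
\]
For a function $h$ on $\R$ let
\[
V_h(a,b):=(ab)^{D/2}e^{(1-2q)t}h(t),\qquad t=\log(a/b).
\]
If we put $\delta=0$ in \eqref{eq:M}, its two terms map $V_h$ to $V_{T_+h}$ and $V_{T_-h}$, where
\[
T_\pm h(t):=2q_\pm\int_0^\infty e^{-k_\pm r}h(t\pm r)\,dr .
\]
For $T=T_++T_-$ and $|\operatorname{Re}z|\leq\frac14$ a computation gives
\begin{equation}\label{eq:symbol}
Te^{zt}=\Big(1+\frac{z^2+4q(1-q)-D^2/4}{(k_+-z)(k_-+z)}\Big)e^{zt}.
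\end{equation}
In particular $T\cos\omega t=\cos\omega t$ if
\begin{equation}\label{eq:disp}
D^2=16q(1-q)-4\omega^2 .
\end{equation}
Below, $C_0$ is a large absolute constant.

\emph{Step 1: A criterion.} Let $\theta\in(0,1]$. Suppose that $V>0$ is continuous, homogeneous of degree $2-\theta$, and satisfies $\M V\leq V$. We claim that $\theta_*\geq\theta$.

Let $\theta'<\theta$, and use Lemma \ref{lem:aux}(b) for $\theta'$. On regular rectangles we have
\[
m_{\theta'}\leq Cm_0^{1-\theta'/\theta}V^{\theta'/\theta}.
\]
By H\"older's inequality and \eqref{eq:area}, the expected sum of $m_{\theta'}$ over the regular rectangles of generation $n+1$ is at most $Cr^n$ for some $r<1$. Hence
\[
\M^{n+1}m_{\theta'}(\Omega)\leq\kappa\M^nm_{\theta'}(\Omega)+Cr^n .
\]
Thus $\E S_{\theta'}<\infty$, and $\theta'<\theta_*$ by Proposition \ref{prop:dich}.

If $q=\frac12$ and $\delta\geq\frac12$, the criterion applies to $V=a+b$ and gives $\theta_*=1$. Indeed, each of the two terms in \eqref{eq:M} is at most $a+b$, and if both are present, then
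\[
\M V=\frac32(a+b)-\frac\delta2\Big(a+b+\frac{a^2}b+\frac{b^2}a\Big)\leq\Big(\frac32-\delta\Big)(a+b).
\]

\emph{Step 2: Lower bounds.} Assume either that $\omega=0$ and $D^2\geq16q(1-q)$, or that $\omega=\pi/(2(\Lambda+C_0))$ and \eqref{eq:disp} holds. Define
\[
h(t)=\cos\omega t\ \text{ for }|t|\leq\Lambda,\qquad h(t)=\cos(\omega\Lambda)\,e^{-(|t|-\Lambda)/2}\ \text{ for }|t|\geq\Lambda .
\]
We have $\omega\tan\omega\Lambda\leq1/C_0$ and $\omega\leq2/C_0$. Therefore $|h'|\leq h/2$, and for $k=k_\pm$
\[
\int_0^\infty e^{-kr}\cos\omega(\Lambda+r)\,dr=\cos(\omega\Lambda)\frac{k-\omega\tan\omega\Lambda}{k^2+\omega^2}\geq\frac{\cos\omega\Lambda}{k+\frac12}=\int_0^\infty e^{-kr}h(\Lambda+r)\,dr .
\]
So for $|t|<\Lambda$ we get $Th\leq T\cos\omega t\leq h$. For $\pm t\geq\Lambda$ only the term of \eqref{eq:M} which corresponds to $T_\mp$ is present, and
\[
T_\mp h\leq\frac{2q_\mp}{k_\mp-\frac12}\,h\leq h .
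\]

It remains to check that each term of \eqref{eq:M} is bounded by its version with $\delta=0$. By symmetry we treat only the first. The derivative of $\log V_h(a,z)$ with respect to $\log z$ is $D/2-(1-2q)-h'/h$. This is at least $-1$ everywhere, and it is non-negative for $z<\delta a$. Hence $z\mapsto\max\{z,\delta a\}V_h(a,z)$ is non-decreasing. It follows that $V_h(a,b-\delta a)\leq2V_h(a,z)$ for $z\in[b-\delta a,b]$, and so
\[
\frac{\delta a}bV_h(a,b-\delta a)\leq\frac2b\int_{b-\delta a}^bV_h(a,z)\,dz .
\]
Thus $\M V_h\leq V_h$, and $\theta_*\geq\theta$ by Step 1. The case $\omega=0$ proves the first assertion of the theorem.

\emph{Step 3: The upper bound.} Let $16q(1-q)>1$ and let $\delta$ be small. Put $\Lambda'=\Lambda-C_0$ and $\omega=\pi/(2\Lambda')\leq1$, and define $D\in(1,2)$ by \eqref{eq:disp}. Set
\[
\tilde h(t)=\cos\omega t+\frac{\omega}{40}\,\frac{\cosh(t/4)}{\cosh(\Lambda'/4)},\qquad h=\tilde h\,1_{(-\Lambda',\Lambda')}\geq0 .
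\]
For $k=k_\pm$ we have
\[
\int_0^\infty e^{-kr}\tilde h(\Lambda'+r)\,dr\leq-\frac{\omega}{k^2+\omega^2}+\frac{\omega}{40(k-\frac14)}\leq0 .
\]
Let $\xi:=\Lambda'-|t|>0$. The last display and \eqref{eq:symbol} with $z=\pm\frac14$ give
\[
Th(t)\geq T\tilde h(t)\geq h(t)+c\,\omega e^{-\xi/4}.
\]
To pass from $T$ to $\M$, we drop the point masses in \eqref{eq:M} and remove from the integrals $T_\pm h$ the ranges
\[
0<r<-\log(1-\delta e^{\pm t}).
\]
These have length at most $2e^{-C_0-\xi}$, and on them $h(t\pm r)\leq C\omega(1+\xi)$. Here $c$ and $C$ are absolute constants. For large $C_0$ the loss is thus smaller than $c\,\omega e^{-\xi/4}$. Hence $\M V_h\geq V_h$, which is trivial for $|t|\geq\Lambda'$. Since $V_h\not\equiv0$ is bounded by a multiple of $m_\theta$, we conclude that $\varrho(\theta)\geq1$. That is, $\theta_*\leq\theta$.

For $16q(1-q)>1$ and small $\delta$, Steps 2 and 3 together give
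\[
\frac{\pi^2}{(\Lambda+C_0)^2}\leq16q(1-q)-(2-\theta_*)^2\leq\frac{\pi^2}{(\Lambda-C_0)^2}.\qedhere
\]
\end{proof}

\end{document}
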